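\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\medskip\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\begin{document}
\title{\sc The cyclotron mass in an in-plane magnetic field\\
determines the confining potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} The cyclotron mass of the lowest subband of a quantum well in an in-plane magnetic field is shown to determine the entire confining potential, up to a translation, a reflection and an additive constant. The potential may be any bounded binding profile that is flat outside a finite layer, so abrupt interfaces and multiple wells are included. The fields considered are those at which the subband has a unique non-degenerate bottom. They comprise all weak fields and, for a single well, all fields. If the two outer barriers differ in height, the mass at one field on any interval of low concentrations is sufficient. In general, two inequivalent wells are distinguished at all but finitely many fields of a bounded range. The bearing of these results on experiments is discussed.

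\section*{1. Introduction}

A magnetic field parallel to an electron layer affects the orbital motion only through the finite thickness of the layer, and it has long served as a probe of this thickness \cite{stern}. We set $\hbar^2/2m=1$ and write $B=|e|B_y/\hbar$ for the in-plane field. The lowest subband is $E=\eps(k_x)+k_y^2$, where $\eps(k)$ is the lowest eigenvalue of
\begin{equation}
h(k)=h_0+(k-Bz)^2,\qquad h_0=-\frac{d^2}{dz^2}+V(z).
\end{equation}
If $S_F$ is the area inside the Fermi contour, the concentration in this subband is $N=S_F/2\pi^2$. The cyclotron mass probed by a weak perpendicular field is given by
\begin{equation}\label{mc}
\frac{m_c}{m}=\frac1\pi\,\frac{dS_F}{dE}
=\frac1\pi\int_{\eps(k)<E}\frac{dk}{\sqrt{E-\eps(k)}}.
\end{equation}

Smr\v{c}ka and Jungwirth \cite{sj} evaluated this quantity for three GaAs/AlGaAs heterojunctions and found changes of nearly 25\% at 10~T. They suggested that it could be used to tell different wells apart. The field dependence was observed soon afterwards \cite{exp}, but we know of no proof of the suggestion. To order $B^2$ the potential enters through one effective width. Stano {\it et al} \cite{stano} have shown how to extract this width and convert it into the parameter of an assumed harmonic, rectangular or triangular profile.

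There is a reason to doubt that the whole profile can be recovered. Expression (\ref{mc}) is proportional to the period of a classical oscillator in the potential $\eps(k)$, and the period fixes only the distance between the turning points \cite{ll}. The egg-like asymmetry of the Fermi contour thus seems to be lost. The closest inverse problems studied so far start from richer data. Colin de Verdi\`ere \cite{cdv} and Guillemin and Wang \cite{gw} recover a smooth potential from the period together with the next term of the Bohr--Sommerfeld rule. Even then a genericity condition is needed, without which the rule fails to fix the potential at any order \cite{cdv,gh}. Choulli, Kerraoui and Soccorsi \cite{cks} seek an inhomogeneous magnetic field from the complete band function.

In this paper we show that (\ref{mc}) alone is enough. By a {\it well} we mean a real, bounded, measurable $V$ that equals a constant $V_-$ for $z<-a$ and a constant $V_+$ for $z>a$, and for which $h_0$ has a ground state energy $E_0<\min V_\pm$. Neither $a$ nor $V_\pm$ is assumed known. Two wells are {\it equivalent} if $V_2(z)=V_1(\pm z+d)+{\rm const}$ almost everywhere. Equivalent wells have the same mass, since a reflection turns $\eps(k)$ into $\eps(-k)$ and a translation by $d$ turns it into $\eps(k-Bd)$.

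A field $B>0$ is {\it regular} if $\eps$ takes its minimum at just one point $k^0$, and $\eps''(k^0)>0$. We consider $m_c(B,N)$ for $0\le N<N_{max}(B)$. Here $N_{max}$ is the concentration at which the Fermi energy first meets another critical value of $\eps$, or one of the {\it thresholds} $B+V_\pm$. A field regular for two wells is {\it blind} if their masses agree for infinitely many $N$ in a compact part of the common range.

\stat{Theorem} {\it Let $V_1$ and $V_2$ be inequivalent wells.

(a) If one of them has $V_-\ne V_+$, or if both are mirror symmetric, no field is blind.

(b) In every case, an interval $(0,\bar B]$ of fields regular for both wells contains at most finitely many blind fields.}

\medskip
All weak fields are regular, and for a single well all fields are (Lemma~1). Thus the mass on an arbitrarily small open set of such fields and concentrations determines the well. No smoothness or genericity of $V$ is required.

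\section*{2. Fermi contours in a parallel field}

The eigenvalue $\eps$ is simple, and hence real analytic in $k$ and $B>0$ \cite{kato}. We denote its positive normalized eigenfunction by $\psi$, and that of $h_0$ by $\psi_0$. The function $\varphi=\exp[-(k-Bz)^2/2B]$ is the ground state for $V=0$, with energy $B$.

Choose the zero of energy so that $V_+=0$, and put
\begin{equation}
E_0=-\kappa_0^2,\qquad q=k-Ba,\qquad \xi=q/\sqrt B .
\end{equation}
For $0<c<1/2$ and $ck\ge Ba$ we have
\begin{equation}\label{ims}
\min\{B,\,(1-2c)^2k^2-\kappa_0^2\}-\Big(\frac{\pi B}{2ck}\Big)^2
\le\eps(k)\le B+\|V\|_\infty e^{-\xi^2}.
\end{equation}
The upper bound comes from the trial function $\varphi$. For the lower bound take $\chi_1=\cos\vartheta$ and $\chi_2=\sin\vartheta$, with $\vartheta$ rising linearly from $0$ to $\pi/2$ between $z=ck/B$ and $z=2ck/B$. Then $h=\sum\chi_jh\chi_j-\vartheta'^2$. On the support of $\chi_1$ we have $h\ge(1-2c)^2k^2-\kappa_0^2$, and on that of $\chi_2$ we have $h\ge B$. By (\ref{ims}) and its mirror image, $\eps$ tends to the thresholds $B+V_\pm$ as $k\to\pm\infty$.

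The minimum lies strictly below both thresholds, by an argument of Lieb (see \cite{ahs}). Indeed,
$\langle\varphi\psi_0,(h-B)\varphi\psi_0\rangle=\int\varphi^2(\psi_0'^2+V\psi_0^2)\,dz$, and $\int\varphi^2dk$ does not depend on $z$. Integration over $k$ therefore gives
\begin{equation}\label{lieb}
E_0\le\min\eps\le E_0+B,
\end{equation}
the first inequality being just $h\ge h_0$. In particular $\eps$ is not constant, and $N_{max}>0$ at regular fields.

\stat{Lemma 1} {\it Let $\sigma^2$ be the variance of $z$ in $\psi_0$, and $\Delta$ the distance from $E_0$ to the rest of the spectrum of $h_0$. Every field $0<B\le\sqrt\Delta/6\sigma$ is regular. If $V$ is a single well, that is, non-increasing to the left of some point $z_*$ and non-decreasing to its right, every $B>0$ is regular.}

\pf Put the origin at the mean position in $\psi_0$, and let $x=\eps(k)-E_0$. The trial function $\psi_0$ gives $x\le k^2+B^2\sigma^2$. From (1),
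\[
\|(k-Bz)\psi\|^2\le x,\qquad \langle\psi,\psi_0\rangle^2\ge1-x/\Delta,
\]
and the second eigenvalue of $h(k)$ is at least $E_0+\Delta$. For $x<\Delta$ the second-order perturbation formula yields $\eps''\ge2-8x/(\Delta-x)$. Hence
\begin{equation}\label{convex}
\eps''(k)>0\quad\mbox{for}\quad k^2+B^2\sigma^2<\Delta/5 .
\end{equation}
At an absolute minimum $x\le B^2\sigma^2\le\Delta/36$. The identity
$k\langle\psi,\psi_0\rangle=\langle(k-Bz)\psi,\psi_0\rangle+B\langle\psi,z\psi_0\rangle$
then gives $k^2\le\frac{144}{35}B^2\sigma^2$. All absolute minima thus lie in the interval (\ref{convex}), which proves the first claim.

For a single well, the balance of forces gives $B\eps'=\int\psi^2\,dV$. The function $\gamma=\partial_k\ln\psi$ obeys $-(\psi^2\gamma')'=2B(z-\langle z\rangle)\psi^2$, so that
\[
\psi^2\gamma'=2B\int_z^\infty(t-\langle z\rangle)\,\psi^2\,dt>0 .
\]
At a critical point, $B\eps''=2\int[\gamma-\gamma(z_*)]\psi^2\,dV>0$. Every critical point is therefore a non-degenerate minimum, and there can be only one. \qed

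We now identify the information carried by $m_c$. At a regular field write $\eps-\min\eps=\zeta^2$, and let $k=K(\zeta)=\sum K_j\zeta^j$ be the increasing analytic inverse. With ${\cal E}=E-\min\eps$, equation (\ref{mc}) becomes
\begin{equation}\label{abel}
\frac{m_c}{m}=\frac1\pi\int_0^\pi K'(\sqrt{\cal E}\cos\vartheta)\,d\vartheta
=\sum_{j\ge0}\frac{2j+1}{4^j}\binom{2j}{j}K_{2j+1}\,{\cal E}^j ,
\end{equation}
the series converging for small ${\cal E}$. Since $dN/d{\cal E}=m_c/2\pi m$, the mass is analytic in $N$ on $[0,N_{max})$, and $m_c(N)$ and $m_c({\cal E})$ determine each other. So a field is blind exactly when the odd coefficients $K_{2j+1}$ of the two wells agree. Equivalently, the widths $K(\sqrt{\cal E})-K(-\sqrt{\cal E})$ of their Fermi contours agree for small ${\cal E}$.

This equality can be carried through any number of van Hove singularities. The device is an analytic version of the mountain climbing argument \cite{whit}.

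\stat{Lemma 2} {\it Let $B$ be blind, and add constants to the wells so that $\min\eps_1=\min\eps_2=0$. There is a continuous path $(k_1,l_1,k_2,l_2)$, with $l_i\le k_i^0\le k_i$, along which
\begin{equation}\label{path}
\eps_1(k_1)=\eps_1(l_1)=\eps_2(k_2)=\eps_2(l_2)\equiv E,\qquad
k_1-l_1=k_2-l_2\to\infty .
\end{equation}
The energy $E$ tends to a common threshold $E_\infty$ of the two wells. Each coordinate has a finite or infinite limit. A finite limit is approached with error $O(|E-E_\infty|^{1/n})$ for some integer $n\geq1$.}

\pf Let $Z\subset\mathbb R^4$ be the set on which the four energies are equal. Near a point $p\in Z$ with energy $E_p$, they can be written as $E_p\pm\zeta_j^{n_j}$, $j=1,\dots,4$, in analytic coordinates $\zeta_j$. Let $n$ be the least common multiple of the $n_j$. Near $p$, the set $Z\setminus\{p\}$ consists of the half-arcs $\zeta_j=\pm\tau^{n/n_j}$, $\tau>0$, one for each choice of signs that makes the energies equal. At least one exponent $n/n_j$ is odd, so $\tau\to-\tau$ joins each half-arc analytically to a different one.

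Points with some $n_j>1$ form a discrete set. We separate the arcs that cross there and discard isolated points. This gives an analytic curve without boundary, mapped properly into $\mathbb R^4$. Its components are circles or lines.

Consider the component containing the arc $k_i=K^{(i)}(\tau)$, $l_i=K^{(i)}(-\tau)$, which passes through $p_0=(k_1^0,k_1^0,k_2^0,k_2^0)$. The analytic function $k_1-l_1-k_2+l_2$ vanishes on this arc, and hence on the component. Follow the component from $p_0$ in the direction $\tau>0$. A coordinate can return to $k_i^0$ only when $E=0$, that is, at $p_0$. Until then $l_i<k_i^0<k_i$. The only half-arc at $p_0$ satisfying these inequalities is the initial one, and the path cannot retrace it. So the path never returns, the component is a line, and (\ref{path}) follows from properness.

For each well $\max(k_i,-l_i)\to\infty$, so the distance from $E$ to its pair of thresholds tends to zero. By continuity $E$ converges to one of them. The limit points of a coordinate form a connected subset of the extended real line, and the finite ones lie in the discrete set $\eps_i^{-1}(E_\infty)$. The limit therefore exists. If it is finite, it is a zero of $\eps_i-E_\infty$ of finite order, which gives the error estimate. \qed

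\section*{3. Electronic states far from the well}

Lemma 2 leads from the bottom of the subband to states centred deep inside a barrier. Their energies differ from the Landau level by an amount of Gaussian smallness, as is known for edge potentials and magnetic steps \cite{bmr,mp}. We need this difference with a relative accuracy that is itself Gaussian. We keep $V_+=0$, write $\mu(k)=B-\eps(k)$, and treat two limits together:
\begin{itemize}
\item[(I)] $B$ is fixed and $k\to\infty$;
\item[(II)] $V_-=0$, $B\to0$, and $k$ stays in a compact part of $(\kappa_0,\infty)$.
\end{itemize}
In both limits $\xi\to\infty$, and (\ref{ims}) with small $c$ gives $\mu/B=O(\xi^{-2})$.

Let $u$ be the solution of $h(k)u=\lambda u$ that decays at $-\infty$, and define
\begin{equation}
M(k,\lambda)=u'(a)/u(a),\qquad \rho(k)=q-M(k,B).
\end{equation}
Note that $\rho=0$ for $V=0$. With $u(a)=1$, the usual Wronskian identities read
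\begin{equation}\label{dM}
\partial_\lambda M=-\int_{-\infty}^a u^2dz,\qquad
\partial_kM=2\int_{-\infty}^a(k-Bz)u^2dz .
\end{equation}
Put $W=(k-Bz)^2+V-\lambda$. If $W$ has a positive lower bound to the left of $z$, then
\begin{equation}\label{var}
\frac{u'(z)}{u(z)}=\min_{f(z)=1}\int_{-\infty}^z(f'^2+Wf^2)\ \ge\ \inf_{(-\infty,z)}\sqrt W .
\end{equation}
In limit (I) we take $f$ proportional to $g=\exp(kz-Bz^2/2)$. For bounded $\lambda$ this gives
\begin{equation}\label{logd}
u'/u=k-Bz+O(1/k)\qquad\mbox{uniformly in }z\le a .
\end{equation}
This estimate holds for any bounded $V$, and also for $B=0$. By (\ref{dM}) and (\ref{logd}), $\rho\to0$, while $\partial_\lambda M$ and $d\rho/dk$ are bounded.

For $V_\pm=0$ we also need the zero-field solution of $h_0u_0=-\kappa^2u_0$ with
\begin{equation}\label{jost}
u_0=e^{\kappa z}\quad(z\le-a),\qquad
u_0=\alpha(\kappa)e^{\kappa z}+\frac{b(\kappa)}{\kappa}e^{-\kappa z}\quad(z\ge a).
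\end{equation}
The functions $\kappa\alpha$ and $b=-\frac12\int Ve^{\kappa z}u_0\,dz$ are entire and of exponential type. Evaluating Wronskians on both sides of the well shows that a reflection of $V$ preserves $\alpha$ and turns $b(\kappa)$ into $b(-\kappa)$. A translation by $d$ preserves $\alpha$ and multiplies $b$ by $e^{2\kappa d}$. For $\kappa>\kappa_0$ the energy lies below the spectrum, so $u_0>0$ and $\alpha>0$. For $\kappa=\kappa_0$, $u_0$ is the positive ground state, so $b(\kappa_0)>0$ and, by reflection, $b(-\kappa_0)>0$.

Suppose that $k\ge0$ is bounded and that $\kappa=(k^2-\lambda)^{1/2}$ stays in a compact part of $(0,\infty)$. An exponential trial function in (\ref{var}) gives $\kappa\le u'/u\le\kappa+O(B)$ at any fixed $z\le-a$. With suitable normalization, therefore,
\begin{equation}\label{conv}
u-u_0(\,\cdot\,;\kappa)\to0\quad\mbox{in $C^1$ on bounded intervals as }B\to0,
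\end{equation}
uniformly in $k$ and $\lambda$. Hence $\rho$ and $\partial_\lambda M$ are bounded in limit (II) as well, for $\lambda$ between $\eps$ and $B$.

Finally, let
\begin{equation}\label{daw}
D(\xi)=e^{-\xi^2}\int_0^\xi e^{t^2}dt=\frac1{2\xi}+\frac1{4\xi^3}+O(\xi^{-5})
\end{equation}
be Dawson's integral, which satisfies $0\le D<1$ for $\xi\ge0$.

\stat{Lemma 3} {\it In both limits,}
\begin{equation}\label{mu}
\mu(k)=\sqrt{B/\pi}\;e^{-\xi^2}\big[F(k)+O(e^{-\xi^2/2})\big],\qquad
F=\frac{\rho}{1-\rho D(\xi)/\sqrt B}.
\end{equation}

\pf The denominator of $F$ tends to 1 in limit (I), and to $\alpha(k)e^{ka}/u_0(a)>0$ in limit (II). It is thus bounded away from zero.

For $z\ge a$ put $t=(k-Bz)/\sqrt B\le\xi$ and $\eta=\mu/B$. Write $\psi\propto e^{-t^2/2}\theta(t)$ with $\theta(0)=1$. Then $J=e^{-t^2}\theta'$ satisfies $J'=\eta e^{-t^2}\theta$. In this region $\psi$ is the parabolic cylinder function decaying as $t\to-\infty$, so
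\[
J(0)=\frac{2\Gamma(\frac12+\frac\eta4)}{\Gamma(\frac\eta4)}=\frac{\sqrt\pi}{2}\,\eta+O(\eta^2).
\]
On $[0,\xi]$ we have $e^{-t^2}|\theta-1|\le D(t)\max|J|\le\max|J|$. Since $\xi\eta\to0$, integration of $J'$ gives first $\max|J|=O(\eta)$ and then
\[
J(t)=\eta\Big[\int_{-\infty}^te^{-\tau^2}d\tau+O(\xi\eta)\Big].
\]
Set $X=\sqrt{\pi B}\,\eta e^{\xi^2}$ and $\beta=\xi|\eta|+e^{-\xi^2}$. It follows that
\[
\sqrt B\,\theta'(\xi)=X[1+O(\beta)],\qquad
\theta(\xi)=1+\frac{XD(\xi)}{\sqrt B}[1+O(\beta)]+O(\beta).
\]
Matching at $z=a$ requires $\sqrt B\,\theta'(\xi)/\theta(\xi)=q-M(k,\eps)=\rho+O(\mu)$. As $D/\sqrt B$ is bounded, this means
\[
X\big[1-\rho D/\sqrt B+O(\beta)\big]=\rho+O(\beta).
\]
Because $\beta\to0$, $X$ is bounded. This in turn gives $\beta=O(e^{-\xi^2/2})$, and so $X=F+O(e^{-\xi^2/2})$. \qed

The function $\rho$ contains the whole potential. For $B=0$ the next statement is the Borg--Marchenko theorem in the form given by Simon \cite{simon}. We adapt his Laplace transform argument.

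\stat{Lemma 4} {\it Fix $B\ge0$, and let $V_1,V_2$ be bounded and vanish for $z>a$. If $\rho_1-\rho_2$ decays faster than every exponential as $k\to\infty$, then $V_1=V_2$ almost everywhere.}

\pf Fix $R>a$ and put $T=2(a+R)$. Let $v_i=gf_i$ solve $h_i(k)v_i=Bv_i$ with $f_i(-R)=1$ and $f_i'(-R)=0$. Then
\[
f_i(z)=1+\int_{-R}^zG(z,t)V_i(t)f_i(t)\,dt,\qquad
G(z,t)=\int_t^ze^{-2k(\tau-t)+B(\tau^2-t^2)}d\tau .
\]
Integration by parts gives $|G|\le C/(1+|k|)$ for ${\rm Re}\,k\ge0$. Thus $f_i$ is entire in $k$, and $f_i-1=O(1/(1+|k|))$ in this half-plane, uniformly on $[-R,a]$.

For real $k\to\infty$, constancy of the Wronskian of $u_i$ and $v_i$, together with (\ref{logd}), shows that their logarithmic derivatives at $a$ differ by $O(e^{-kT})$. By hypothesis the same then holds for $v_1$ and $v_2$. Since $(v_1'v_2-v_1v_2')(a)=\int_{-R}^a(V_1-V_2)v_1v_2\,dz$, we obtain
\begin{equation}\label{lap}
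\int_0^Ty(t)\,e^{-kt}f_1f_2\,dt=O(e^{-kT}),
\end{equation}
where $t=2(a-z)$ and $y=(V_1-V_2)e^{-Bz^2}$.

By the Paley--Wiener theorem, $f_1f_2=1+\int_0^\infty Q(t,\tau)e^{-k\tau}d\tau$, with $\|Q(t,\cdot)\|_2$ bounded in $t$. Extend $y$ by zero. The left side of (\ref{lap}) is then the Laplace transform of the square-integrable function
\[
Y(t)=y(t)+\int_0^tQ(t',t-t')\,y(t')\,dt' .
\]
Hence $e^{kT}\int_0^TYe^{-kt}dt$ is bounded for $k>0$. This entire function has exponential type, is bounded for ${\rm Re}\,k\le0$, and tends to zero as $k\to-\infty$. By the Phragm\'en--Lindel\"of principle in the two right quadrants, and Liouville's theorem, it vanishes. So $Y=0$ on $(0,T)$. This is a homogeneous Volterra equation with a square-integrable kernel, whence $y=0$. Finally, $R$ was arbitrary. \qed

\section*{4. Determination of the confining potential}

\subsection*{4.1. A single field}

We prove part (a) by showing that a blind field forces equivalence. Let $V_1$ have unequal barriers, and take the path of Lemma~2. The two thresholds of $V_1$ differ, so exactly one of $k_1,l_1$ diverges. After reflecting either well if necessary, $k_1\to\infty$, $k_2\to\infty$, and $l_1$ has a finite limit. Both right thresholds equal $E_\infty$, so a common shift of energy makes both wells vanish for $z>a$. Writing $\xi_i=(k_i-Ba)/\sqrt B$, we have along the path
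\begin{equation}\label{eqmu}
\mu_2(k_2)=\mu_1(k_1)=O(e^{-\xi_1^2}),\qquad k_1-k_2=l_1-l_2 .
\end{equation}
Each $k_i$ takes all sufficiently large values.

Suppose first that $l_2\to-\infty$. Then $k_1-k_2\to\infty$, and so $(\xi_1^2-\xi_2^2)/k_2\to\infty$. By (\ref{mu}) and (\ref{eqmu}), $F_2$ decays faster than every exponential. So does $\rho_2$, because
\begin{equation}\label{rhoF}
\rho=F\big/\big(1+FD/\sqrt B\big).
\end{equation}
Lemma 4, applied to $V_2$ and the zero potential, gives $V_2=0$, which is not a well.

Thus $l_2$ has a finite limit. Translate $V_2$ so that this limit equals that of $l_1$, enlarging $a$ if needed. Lemma~2 and (\ref{eqmu}) give $k_1-k_2=O(e^{-ck_1^2})$ for some $c>0$. Since $F_2$ and its derivative are bounded, (\ref{mu}) yields $F_1(k)-F_2(k)=O(e^{-c'k^2})$ with $c'>0$. By (\ref{rhoF}) and Lemma~4, $V_1=V_2$.

If both wells are symmetric, centre them at the origin and let them vanish at infinity. Then each $\eps_i$ is even and $k_i^0=0$. Equality of the widths shows that $\eps_1-\eps_2$ is constant near $k=0$, and hence everywhere. The constant is zero because the thresholds agree. Lemmas 3 and 4 again give $V_1=V_2$. This proves (a).

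\subsection*{4.2. Barriers of equal height}

For equal barriers both ends of the contour may run to infinity, and the width then mixes information from the two sides of the well. We separate the two sides by letting the field become weak.

\stat{Lemma 5} {\it Let $V_\pm=0$. For every sufficiently small $\delta>0$, $b(\pm\kappa)>0$ on $[\kappa_0,\kappa_0+\delta]$, and for all sufficiently small $B$ the only critical point of $\eps$ with $|k|\le\kappa_0+\delta$ is $k^0$.}

\pf The first claim follows by continuity. By the proof of Lemma~1, $k^0\to0$ as $B\to0$, and $\eps''>0$ on a fixed interval $|k|\le k_*<\kappa_0$. By reflection it is enough to show that $\eps'>0$ on $I=[k_*,\kappa_0+\delta]$.

Take $k\in I$ with $\eps(k)\le B$, and let $\theta=\psi/\varphi$, now as a function of $z$. For $z>a$ we have $(\varphi^2\theta')'=\mu\varphi^2\theta\ge0$, and $\varphi^2\theta'\to0$ at $+\infty$. So $\theta$ is non-increasing there. For $z_1\ge a$ this gives
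\[
2\int_{z_1}^\infty(k-Bz)\psi^2dz=\int_{z_1}^\infty(\varphi^2)'\theta^2dz\ge-\psi(z_1)^2 ,
\]
and therefore
\begin{equation}\label{slope}
\eps'(k)=2\int(k-Bz)\psi^2dz\ \ge\ 2\int_{-z_1}^{z_1}(k-Bz)\psi^2dz-\psi(z_1)^2 .
\end{equation}
At $\kappa=\kappa_0$ the function $u_0$ decays at $+\infty$. We can thus fix $z_1$, and then $\delta$, so that $2k_*\int_{-z_1}^{z_1}u_0^2\,dz>u_0(z_1)^2$ whenever $|\kappa-\kappa_0|\le2\delta$.

Let $\kappa^2=k^2-\eps(k)$. The trial function $\psi_0$, and (\ref{ims}) with arbitrarily small $c$, give
$\kappa_0-o(1)\le\kappa\le\max(k,\kappa_0)+o(1)$ uniformly on $I$ as $B\to0$. By (\ref{conv}), the right side of (\ref{slope}) is then positive for small $B$. Hence $\eps'>0$ at every point of $I$ where $\eps\le B$.

By Lemma 3, $\eps<B$ at the right end of $I$, since there $F\to2e^{-2ka}b/\alpha>0$. A last point of $I$ with $\eps=B$ would have $\eps'\le0$, which is impossible. So $\eps<B$ and $\eps'>0$ throughout $I$. \qed

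Suppose now that $(0,\bar B]$ contains infinitely many blind fields. By (a) we may assume that both wells vanish for $|z|>a$. By (\ref{ims}) and (\ref{lieb}), the minimizer $k^0$ is locally bounded in $B$. Being unique and non-degenerate, it is analytic in $B$, and so are the coefficients $K_{2j+1}$. If the blind fields accumulate at a positive value, every field in $(0,\bar B]$ is therefore blind. In any case there is a sequence of blind fields tending to zero, and we restrict $B$ to it.

Each well has the single threshold $B$, so Lemma~2 gives $\min\eps_1=\min\eps_2$. By (\ref{lieb}) the wells have the same $\kappa_0$. Choose one $\delta$ for both, and let $w_i(E)$ be the distance between the two roots of $\eps_i(k)=E$ in $|k|<\kappa_0+\delta$. By Lemma~5 and analyticity, $w_1(E)=w_2(E)$ as long as all four roots exist.

We next expand (\ref{mu}) in limit (II). For $\lambda=B$ we have $u=g$ on $z\le-a$, so $u(a)$ and $u'(a)$ are entire functions of $(k,B)$. With (\ref{daw}), this gives
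\[
F=2e^{-2ka}\,b(k)/\alpha(k)+B\tilde F(k)+O(B^2),
\]
where $\tilde F$ is meromorphic in the whole complex plane. The same applies to the reflected well. Locally uniformly for $\kappa_0<k\le\kappa_0+\delta$, we thus have
\begin{equation}\label{weak}
\mu(\pm k)=2\sqrt{B/\pi}\,\exp\Big[-\frac{k^2}{B}+L_\pm(k)+BA_\pm(k)+O(B^2)\Big],
\qquad L_\pm(k)=\ln\frac{b(\pm k)}{\alpha(k)}.
\end{equation}
The functions $A_\pm$ are meromorphic in the whole plane. Their explicit form will not be needed.

Fix $s\in(\kappa_0,\kappa_0+\delta)$ and take $E=B-2\sqrt{B/\pi}\,e^{-s^2/B}$. For small $B$ the two roots exist. Their moduli tend to $s$ and satisfy $k^2=s^2+BL_\pm(k)+B^2A_\pm(k)+O(B^3)$. Solving by iteration and adding, we find
\begin{equation}\label{width}
w=2s+B\,\frac{L_++L_-}{2s}
+B^2\left[\frac1{8s}\frac{d}{ds}\frac{L_+^2+L_-^2}{s}+\frac{A_++A_-}{2s}\right]+O(B^3).
\end{equation}

The term of order $B$ shows that $L_++L_-$ is the same for both wells. This is not yet enough, since it does not say whether a given zero belongs to $b(s)$ or to $b(-s)$. The same ambiguity produces distinct potentials with identical resonances \cite{zw,kor}. It is removed by the next term.

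Let $\Lambda_i=\ln[b_i(s)/b_i(-s)]$ be the difference $L_+-L_-$ for well $i$. Since $2(L_+^2+L_-^2)=(L_++L_-)^2+\Lambda^2$, the terms of order $B^2$ give
\begin{equation}\label{mono}
\frac{d}{ds}\,\frac{\Lambda_1^2-\Lambda_2^2}{s}=H(s),
\end{equation}
with $H$ meromorphic in the whole plane, and so single valued.

Suppose that $b_1(s)/b_1(-s)$ and $b_2(s)/b_2(-s)$ have orders $n_1$ and $n_2$, not both zero, at some complex point. Continue (\ref{mono}) $j$ times round this point. Then $\Lambda_1$ and $\Lambda_2$ increase by $2\pi{\rm i}jn_1$ and $2\pi{\rm i}jn_2$, while $H$ is unchanged. Therefore
\[
\frac{d}{ds}\,\frac{4\pi{\rm i}j\,(n_1\Lambda_1-n_2\Lambda_2)-4\pi^2j^2(n_1^2-n_2^2)}{s}=0
\]
for every integer $j$. The coefficient of $j^2$ gives $n_1=\pm n_2$, and that of $j$ then gives
\begin{equation}\label{Lam}
\Lambda_2=\pm\Lambda_1+cs
\end{equation}
with a real constant $c$.

If there is no such point, each $b_i(s)/b_i(-s)$ is an entire, zero-free quotient of functions of exponential type. By Hadamard's theorem $\Lambda_i=c_is+d_i$, with real coefficients. The quotient is inverted by $s\to-s$, so $d_i=0$, and (\ref{Lam}) holds again.

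A reflection of $V_1$ changes the sign of $\Lambda_1$, and a translation by $d$ adds $4ds$ to it. Neither changes $L_++L_-$. By (\ref{Lam}) we may thus replace $V_1$ by an equivalent well for which $b_1/\alpha_1=b_2/\alpha_2$, on an interval and hence everywhere. Enlarge $a$ if needed. By (\ref{jost}), the two wells then have the same function $\rho$ at $B=0$, and Lemma~4 gives $V_1=V_2$. This contradicts their inequivalence and proves (b).

\subsection*{4.3. Finitely many measurements}

In practice a profile is described by a few parameters. Let $V=U_0+\sum_{j=1}^rp_jU_j$ be a family of wells, with fixed bounded $U_j$ constant on each side of $[-a,a]$, and with $p$ in a connected open subset of $\mathbb R^r$.

\stat{Corollary} {\it Suppose that all fields in $(0,\bar B]$ are regular throughout the family. Let $\cal U$ be an open rectangle of pairs $(B,N)$ on which $0<B<\bar B$ and $0<N<N_{max}$ for every member. For almost every choice of $2r+1$ points of $\cal U$, the values of $m_c$ at these points distinguish all inequivalent members of the family.}

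\pf Sontag \cite[Theorem 2]{sontag} proved the following for a real analytic function of an $r$-dimensional parameter and of an input, each ranging over a connected analytic manifold. For almost every set of $2r+1$ inputs, any two parameters giving equal values at these inputs give equal values at all inputs. By the integral in (\ref{abel}), $m_c$ is jointly analytic in $(p,B,N)$. By part (b), wells whose masses agree on $\cal U$ are equivalent. \qed

\section*{5. Discussion and summary}

We have shown that the in-plane field dependence of the cyclotron mass characterizes a quantum well completely, apart from the three operations that leave it unchanged. The proof combines (i) the continuation of the width of the Fermi contour from the subband bottom to states centred in a barrier, and (ii) the recovery of the potential from the energies of those states. The asymmetry of the contour, which the period of a general classical oscillator cannot detect, is fixed here because $\eps(k)$ must arise from a Hamiltonian of the form (1).

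The range of fields covered is of experimental size. For a single well it is unlimited. For an arbitrary GaAs structure with $\sigma=4$~nm and $\Delta=25$~meV, Lemma~1 covers fields up to about 5.7~T. The depletion model of a heterojunction used in \cite{sj} has flat outer regions at different energies, once the electron tail beyond the space-charge layer is neglected. It then falls under part (a).

The theorem has two limitations as a guide to experiment. First, $V$ is held fixed while the Fermi energy and the field vary. For a self-consistent calculation, part (a) therefore concerns the energy dependence of $m_c$ in the potential found at one field and one concentration. It does not cover a gate sweep that changes the Hartree potential. Second, the data are assumed exact. The proof uses analytic continuation and provides no estimate of stability against noise.

One question remains open. We do not know whether the finitely many blind fields allowed by part (b) ever occur. They could do so only if each well has barriers of equal height and at least one of the wells is asymmetric.

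\end{document}
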